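\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\mbR}{\mathbb{R}}
\newcommand{\mbQ}{\mathbb{Q}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcQ}{\mathcal{Q}}
\newcommand{\mcW}{\mathcal{W}}
\newcommand{\ve}{\varepsilon}
\newcommand{\rtmap}{\dashrightarrow}
\newcommand{\Eff}{\overline{\operatorname{Eff}}}
\DeclareMathOperator{\Adj}{Adj}
\DeclareMathOperator{\WDiv}{WDiv}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\aff}{aff}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
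\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Finiteness of log minimal models via convexity]{Finiteness of Log Minimal Models on $3$-folds in characteristic $p>5$ via convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Minimal Model Program, Finiteness of Models, Positive Characteristic, $3$-folds, Convex Functions}
\subjclass[2020]{14E30, 14E05, 52A20}

\begin{document}

\begin{abstract}
In this article we give a short proof of Das's theorem on the finiteness of log minimal models and ample models of $3$-folds in characteristic $p>5$. From the minimal model program we use only the existence of log minimal models and the base-point free theorem. They show that the negative part of an adjoint divisor varies linearly along short segments. A lemma on convex functions turns this into the finiteness of models, and we then deduce from finiteness that the chambers are rational polytopes.
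\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The main theorems of the log minimal model program are known for $3$-folds in characteristic $p>5$ by \cite{HX15}, \cite{Bir16}, \cite{BW17} and \cite{Wal}. It is natural to ask how the models change with the boundary. Birkar and Waldron \cite[Theorem 1.4]{BW17} showed that, on a $\mbQ$-factorial $3$-fold, finitely many log minimal models suffice for a polytope of big KLT boundaries. Das \cite[Theorem 1.2]{Das} proved the complete analog of \cite[Corollary 1.1.5]{BCHM10} and applied it to adjoint rings and to the cone of nef curves. Here we give a simpler proof of his theorem. The notation is recalled in Section \ref{sec:prelim}.

\begin{theorem}[Finiteness of log minimal models]\label{thm:main}
Let $\pi:X\to U$ be a contraction of normal projective varieties over an algebraically closed field of characteristic $p>5$, where $\dim X=3$. Assume that $(X,\Delta_0)$ is KLT for some $\Delta_0\geq 0$. Fix a finite dimensional rational affine subspace $V\subseteq\WDiv_\mbR(X)$ and a $\mbQ$-divisor $A\geq 0$ which is ample over $U$.
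\begin{enumerate}
\item There is a finite list of birational contractions $\phi_i:X\rtmap Y_i$ over $U$, $1\leq i\leq m$, such that the sets $\mcW_i=\mcW_{\phi_i,A,\pi}(V)$ are rational polytopes and
\[
\mcE_{A,\pi}(V)=\bigcup_{i=1}^m\mcW_i.
\]
The list contains every weak log canonical model over $U$, and so every log minimal model over $U$, of every pair $(X,\Delta)$ with $\Delta\in\mcE_{A,\pi}(V)$.
\item The set $\mcE_{A,\pi}(V)$ is the disjoint union of the sets $\mcA_j=\mcA_{\psi_j,A,\pi}(V)$ for finitely many rational maps $\psi_j:X\rtmap Z_j$ over $U$.
\item For each $i$ there are an index $j$ with $\mcW_i\subseteq\overline{\mcA_j}$ and a morphism $f_{i,j}:Y_i\to Z_j$ with $\psi_j=f_{i,j}\circ\phi_i$.
\item The set $\mcE_{A,\pi}(V)$ is a rational polytope, and every $\overline{\mcA_j}$ is a union of finitely many rational polytopes.
\end{enumerate}
\end{theorem}

In \cite{Das} it is also assumed that $\Delta_0\in V$, and that $A$ is general and shares no component with the elements of $V$. We do not need these hypotheses.

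Our inputs are the two statements about a single pair collected in Theorem \ref{thm:inputs}. The proof has three steps.
\begin{enumerate}
\item[(a)] The coefficients of the negative part of an adjoint divisor are convex functions. They are affine on a short segment in each tangent direction of the pseudo-effective cone (Proposition \ref{pro:segment}). No uniformity in the direction is required.
\item[(b)] For any convex functions with this property, a convergent sequence has infinitely many terms inside one simplex on which all the functions are affine (Lemma \ref{lem:simplex}). The ample model is constant inside such a simplex, so there are only finitely many models.
\item[(c)] An extreme point of $\mcW_i$ is the unique solution of a rational linear system, determined by its ample model and by a face of a fixed polytope. Hence there are finitely many extreme points and they are rational.
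\end{enumerate}

\begin{remark}
The proof in \cite{Das} follows \cite{BCHM10}. It uses the cone theorem to construct the polytopes and to compare models over different bases. It uses a Bertini type theorem to make repeated rational affine changes of the space of boundaries. Its core is Shokurov's induction on the dimension of a polytope \cite{Sho96}, for which see also \cite[Lemma 7.1]{BCHM10} and \cite[Section 2]{BP}. We use none of these three ingredients, nor \cite[Theorem 1.4]{BW17}, nor any termination theorem.

The most economical form of that induction known to us is due to Kawamata \cite[Section 4]{Kaw}, and it is the closest earlier work. It already avoids the cone theorem, and the construction in Proposition \ref{pro:segment} is the first half of his inductive step. In the second half he applies the whole theorem, on a new variety over a new base, to the boundary of a polytope, and takes cones over the resulting decomposition. Our contribution is to replace this half by the elementary steps (b) and (c). As a result, no finiteness statement is needed on an auxiliary variety, and neither a decomposition nor a rational structure has to be carried through the argument. The only recursion left is the choice of a frame and a simplex in Euclidean space.
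\end{remark}

\noindent{\bf Some remarks about the paper.}
Step (b) rests on Section \ref{sec:convex}, which contains no algebraic geometry. Theorem \ref{thm:main} is proved in Section \ref{sec:finiteness}. Lemma \ref{lem:simplex} was suggested by Klee's characterization of polyhedrality through closed cones of feasible directions \cite{Kle59}. Its proof uses the Frenet frame of a sequence and a simplex adapted to it, as in \cite{CM}. The convex functions we use are Nakayama's asymptotic multiplicities \cite{Nak04}; their domains of linearity are related to ample models in \cite{KKL}, where finite generation is assumed. Realizing a weak log canonical model as the ample model of a nearby divisor is an idea from \cite[Lemma 3.6.12]{BCHM10}. Like \cite{Das}, we take Theorem \ref{thm:inputs} as given. We do not simplify its proof, which in \cite{BW17} is interwoven with a conditional form of their finiteness result.

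\section{Preliminaries}\label{sec:prelim}

All varieties are normal and projective over an algebraically closed field of characteristic $p>5$, and divisors have real coefficients. For KLT, DLT and LC pairs see \cite{KM98}; boundaries are effective. A \emph{contraction} is a morphism $f:X\to Z$ with $f_*\mcO_X=\mcO_Z$. A \emph{birational contraction} is a birational map $\phi:X\rtmap Y$ whose inverse contracts no divisor, and we then write $D_Y=\phi_*D$. We identify two maps from $X$ if they differ by an isomorphism of the targets.

We write $N^1(X/U)$ for the space of $\mbR$-Cartier divisors modulo numerical equivalence over $U$. The closed cone of pseudo-effective classes is $\Eff(X/U)$, and its interior is the cone of big classes. A divisor is \emph{semi-ample} over $U$ if it is $\mbR$-linearly equivalent over $U$ to $f^*H$, where $f$ is a contraction over $U$ and $H$ is ample over $U$.

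We use three standard facts.
\begin{itemize}
\item Log resolutions exist in dimension $3$; see \cite[2.4]{Bir16}.
\item (Negativity lemma, \cite[2.3]{Bir16}.) If $\beta:W\to Y$ is a birational morphism, $-F$ is $\beta$-nef and $\beta_*F\geq0$, then $F\geq 0$.
\item (Rigidity, \cite[Proposition 1.14]{Deb01}.) If a morphism contracts every curve contracted by a contraction $f$, then it factors through $f$. In particular, a contraction is determined by the curves it contracts.
\end{itemize}

From now on $\pi:X\to U$ is a contraction and $\dim X=3$.

\begin{definition}
Let $\phi:X\rtmap Y$ be a birational contraction over $U$, and suppose that $D$ and $D_Y$ are $\mbR$-Cartier. For a prime divisor $\Gamma$ over $X$ put
\[
e_\Gamma(D,Y)=\mult_\Gamma D-\mult_\Gamma D_Y.
\]
On a common resolution $\alpha:W\to X$, $\beta:W\to Y$, these numbers are the coefficients of the $\beta$-exceptional divisor
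\begin{equation}\label{eqn:E}
E=\alpha^*D-\beta^*D_Y.
\end{equation}
\begin{enumerate}
\item We call $\phi$ a \emph{weak model} of $D$ over $U$ if $D_Y$ is nef over $U$ and $E\geq0$.
\item It is a \emph{minimal model} if in addition $Y$ is $\mbQ$-factorial and $e_\Gamma(D,Y)>0$ for every prime divisor $\Gamma\subseteq X$ contracted by $\phi$.
\end{enumerate}
A \emph{weak log canonical model} of an LC pair $(X,\Delta)$ is a weak model of $K_X+\Delta$. A \emph{log minimal model} is a minimal model of $K_X+\Delta$ with $(Y,\Delta_Y)$ DLT.
\end{definition}

Suppose that $X$ and $Y$ are $\mbQ$-factorial. If $D\equiv_U0$, then the negativity lemma applied to $\pm E$ gives $E=0$, and so $D_Y\equiv_U0$. Thus $D\mapsto e_\Gamma(D,Y)$ and $D\mapsto D_Y$ define linear maps on $N^1(X/U)$. The second one is onto $N^1(Y/U)$ and preserves effective classes, so it also preserves pseudo-effective and big classes.

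\begin{definition}
A rational map $\psi:X\rtmap Z$ over $U$ is an \emph{ample model} of an $\mbR$-Cartier divisor $D$ over $U$ if the following holds on some (equivalently, every) resolution $\alpha:W\to X$, $g:W\to Z$ of $\psi$. The morphism $g$ is a contraction, and
\[
\alpha^*D\sim_{\mbR,U}g^*H+E,
\]
where $H$ is ample over $U$ and $0\leq E\leq B$ for all $B\in|\alpha^*D/U|_\mbR$.
\end{definition}

Since $g^*H$ is semi-ample over $U$, the divisor $E$ is the coefficientwise infimum of $|\alpha^*D/U|_\mbR$. Hence $D$ determines the class of $g^*H$, and by rigidity the ample model is unique. Note also that a divisor with a weak model or an ample model over $U$ is pseudo-effective over $U$.

\begin{definition}
For $V$ and $A$ as in Theorem \ref{thm:main}, put
\begin{align*}
\mcL_A(V)&=\{A+B: B\in V,\ B\geq0,\ (X,A+B)\text{ is LC}\},\\
\mcE_{A,\pi}(V)&=\{\Delta\in\mcL_A(V): [K_X+\Delta]\in\Eff(X/U)\}.
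\end{align*}
The subset $\mcW_{\phi,A,\pi}(V)\subseteq\mcE_{A,\pi}(V)$ consists of those $\Delta$ for which $\phi$ is a weak model of $K_X+\Delta$ over $U$. The subset $\mcA_{\psi,A,\pi}(V)$ consists of those for which $\psi$ is the ample model.
\end{definition}

Among the divisors supported on a fixed finite set of prime divisors, the $\mbR$-Cartier ones form a rational subspace. Since the LC condition can be tested on one log resolution, $\mcL_A(V)$ is a rational polytope. We allow polytopes to be empty.

\begin{theorem}\label{thm:inputs}
Let $(X,B)$ be a KLT pair, where $X\to U$ is as above.
\begin{enumerate}
\item \textup{\cite[Theorem 1.2]{Bir16}} If $K_X+B$ is pseudo-effective over $U$, then $(X,B)$ has a log minimal model over $U$.
\item \textup{\cite[Theorem 1.2]{BW17}} If an $\mbR$-Cartier divisor $D$ is nef over $U$, and $D-(K_X+B)$ is nef and big over $U$, then $D$ is semi-ample over $U$.
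\end{enumerate}
\end{theorem}

The next lemma is the familiar fact that a weak model gives a Zariski decomposition.

\begin{lemma}\label{lem:zariski}
Let $\phi:X\rtmap Y$ be a weak model of $D$ over $U$, and let $E$ be as in \eqref{eqn:E}.
\begin{enumerate}
\item If $F\geq0$ and $\alpha^*D-F$ is nef over $U$, then $F\geq E$.
\item The number $\nu_\Gamma(D):=e_\Gamma(D,Y)$ does not depend on the weak model, and depends on $D$ only through its class in $N^1(X/U)$.
\item If $D_Y\sim_{\mbR,U}f^*H$, where $f:Y\to Z$ is a contraction over $U$ and $H$ is ample over $U$, then $f\circ\phi$ is the ample model of $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
The divisor $-(F-E)=(\alpha^*D-F)-\beta^*D_Y$ is $\beta$-nef, and $\beta_*(F-E)=\beta_*F\geq0$. So (1) follows from the negativity lemma. Thus $E$ is the smallest effective divisor such that $\alpha^*D-E$ is nef over $U$, which gives (2). For (3), apply (1) to the members $F$ of $|\alpha^*D/U|_\mbR$.
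\end{proof}

\section{A Klee type lemma}\label{sec:convex}

Let $\mcP\subseteq\mbR^d$ be a convex set, and fix a family of convex functions $\nu:\mcP\to\mbR$. We call a convex set \emph{flat} if it is contained in $\mcP$ and every function of the family is affine on it. For $b\in\mcP$, let $T_b$ be the closure of the convex cone $\mbR_{\geq0}(\mcP-b)$.

\begin{lemma}\label{lem:simplex}
Assume that for every $b\in\mcP$ and every $v\in T_b$, the segment $[b,b+\ve v]$ is flat for some $\ve>0$. Let $x_n\in\mcP$ be a sequence converging to $x\in\mcP$. Then there is a flat simplex whose relative interior contains $x_n$ for infinitely many $n$.
\end{lemma}

\begin{proof}
First we choose orthonormal vectors $v_1,\ldots,v_r$. Given $v_1,\ldots,v_{i-1}$, let $y_{n,i}$ be the component of $x_n-x$ orthogonal to them. If $y_{n,i}=0$ for infinitely many $n$, keep only those $n$ and stop, with $r=i-1$. Otherwise pass to a subsequence along which $y_{n,i}/\|y_{n,i}\|$ converges, and call the limit $v_i$. The process stops with $r\leq d$. Since $y_{n,i}=\|y_{n,i}\|(v_i+o(1))$, for $n\gg0$ we have
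\begin{equation}\label{eqn:frame}
x_n=x+\sum_{i=1}^r t_{n,i}v_i,\qquad t_{n,i}>0,\qquad t_{n,j}=o(t_{n,i})\ \text{ for } j>i.
\end{equation}

Next we construct flat simplices $S_i$ with vertices $w_0,\ldots,w_i$ and affine hull $x+\langle v_1,\ldots,v_i\rangle$. Start with $w_0=x$. Given $S_{i-1}$, let $b$ be its barycenter. The closed convex cone $T_b$ contains $\pm v_1,\ldots,\pm v_{i-1}$ and $x_n-b$. So it contains $y_{n,i}$, and therefore $v_i$. By assumption there is a point $w_i=b+\ve_iv_i$, with $\ve_i>0$, such that $[b,w_i]$ is flat. This defines $S_i\subseteq\mcP$.

To see that $S_i$ is flat, take $\nu$ in the family, and let $\ell$ be the affine function on $S_i$ which agrees with $\nu$ at the vertices. Then $\nu-\ell$ is convex and non-positive. It vanishes at $w_i$, and at $b$ because $S_{i-1}$ is flat. So it vanishes on the flat segment $[b,w_i]$, whose midpoint lies in the relative interior of $S_i$. A convex function which attains its maximum at a relative interior point is constant. Hence $\nu=\ell$ on $S_i$.

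Finally, let $\lambda_0,\ldots,\lambda_r$ be the barycentric coordinates on the affine hull of $S_r$. We have $\lambda_0(x_n)\to1$. For $i\geq1$, the function $\lambda_i$ vanishes on the affine hull of $S_{i-1}$, and $\lambda_i(w_i)=1$. Thus \eqref{eqn:frame} gives
\[
\lambda_i(x_n)=t_{n,i}\bigl(\ve_i^{-1}+o(1)\bigr)>0\qquad\text{for } n\gg0.
\]
So $S_r$ is the required simplex.
\end{proof}

\section{Finiteness of log minimal models}\label{sec:finiteness}

Until the end of the proof of Theorem \ref{thm:finite} we assume that $X$ is $\mbQ$-factorial. Models are taken over $U$ unless another base is named.

\begin{definition}
Let $\Adj(X/U)\subseteq N^1(X/U)$ be the set of classes $c[K_X+\Delta]$, where $c>0$, the pair $(X,\Delta)$ is KLT, and $\Delta$ is big over $U$. Put
\[
\mcP(X/U)=\Adj(X/U)\cap\Eff(X/U).
\]
We say that a divisor belongs to a subset of $N^1(X/U)$ if its class does.
\end{definition}

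\begin{lemma}\label{lem:adjoint}
The following hold.
\begin{enumerate}
\item $\Adj(X/U)$ is an open convex cone.
\item Every $D\in\mcP(X/U)$ has a minimal model $X\rtmap Y$ with $D_Y\in\Adj(Y/U)$.
\item For every weak model $X\rtmap Y$ of $D\in\mcP(X/U)$, the divisor $D_Y$ is semi-ample over $U$. In particular, $D$ has an ample model.
\item The functions $\nu_\Gamma$ are convex on $\mcP(X/U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Convexity is clear. Let $\Delta$ be a KLT boundary which is big over $U$. Choose finitely many effective divisors $\Theta_i$, big over $U$, such that the convex hull of their classes is a neighborhood of $[\Delta]$. For $0<t\ll1$ the pairs $(X,(1-t)\Delta+t\Theta_i)$ are KLT, and the convex hull of their log canonical classes is a neighborhood of $[K_X+\Delta]$.

(2) Write $D\equiv_Uc(K_X+\Delta)$ as in the definition. By Theorem \ref{thm:inputs}(1), $(X,\Delta)$ has a log minimal model $X\rtmap Y$. It is a minimal model of $D$, the pair $(Y,\Delta_Y)$ is KLT, and $\Delta_Y$ is big over $U$.

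(3) First take $Y$ as in the proof of (2). Write $\Delta_Y\equiv_UL+F$ with $L$ ample over $U$ and $F\geq0$. For $0<t\ll1$ the boundary $B=(1-t)\Delta_Y+tF$ is KLT, and $c^{-1}D_Y-(K_Y+B)\equiv_UtL$. So $D_Y$ is semi-ample over $U$ by Theorem \ref{thm:inputs}(2). By Lemma \ref{lem:zariski}(2), the divisor $\beta^*D_Y$ on a common resolution is the same for any two weak models. By rigidity, the contraction it defines factors through each of them. This proves semi-ampleness in general, and Lemma \ref{lem:zariski}(3) gives the ample model.

(4) Let $D=sD_1+(1-s)D_2$, with $D_1,D_2\in\mcP(X/U)$ and $0\leq s\leq1$. On a common resolution of weak models of $D,D_1,D_2$, let $E,E_1,E_2$ be the divisors \eqref{eqn:E}. Lemma \ref{lem:zariski}(1) gives $E\leq sE_1+(1-s)E_2$.
\end{proof}

We apply the terminology of Section \ref{sec:convex} to $\mcP=\mcP(X/U)$ and the functions $\nu_\Gamma$, where $\Gamma$ runs over all prime divisors over $X$.

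\begin{proposition}\label{pro:segment}
If $D\in\mcP$ and $G\in T_D$, then the segment $[D,D+\ve G]$ is flat for some $\ve>0$.
\end{proposition}

\begin{proof}
Take a minimal model $\phi:X\rtmap Y$ of $D$ as in Lemma \ref{lem:adjoint}(2). After replacing $D$ by an $\mbR$-linearly equivalent divisor, we have $D_Y=f^*H$ for a contraction $f:Y\to Z$ over $U$ and a divisor $H$ ample over $U$.

The linear map $N^1(X/U)\to N^1(Y/Z)$ kills $D$ and sends $\mcP$ into the closed cone $\Eff(Y/Z)$. Hence $G_Y\in\Eff(Y/Z)$. The open cone $\Adj(Y/Z)$ contains $[D_Y]=0$, so it is all of $N^1(Y/Z)$. By Lemma \ref{lem:adjoint}, $G_Y$ therefore has a minimal model $Y\rtmap Y'$ over $Z$, and $G_{Y'}$ is semi-ample over $Z$. We claim that $X\rtmap Y'$ is a weak model of $D+tG$ over $U$ for $0\leq t\ll1$.

Write $G_{Y'}\sim_\mbR h^*L$, where $Y'\xrightarrow{h}Z'\xrightarrow{g}Z$ and $L$ is ample over $Z$. Then $D_{Y'}=h^*g^*H$, and $g^*H+tL$ is ample over $U$ for $0<t\ll1$. So $(D+tG)_{Y'}$ is nef over $U$ for $0\leq t\ll 1$.

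Since $D_Y$ and $D_{Y'}$ are both pullbacks of $H$, we have
\[
e_\Gamma(D+tG,Y')=e_\Gamma(D,Y)+t\,e_\Gamma(G,Y)+t\,e_\Gamma(G_Y,Y').
\]
The last term is non-negative. Let $\Gamma$ be a prime divisor on $X$. If $\phi$ does not contract $\Gamma$, then the first two terms vanish. For the finitely many $\Gamma$ which $\phi$ does contract, the first term is positive. So for $0\leq t\ll1$ the sum is non-negative for every $\Gamma\subseteq X$. In other words, on a common resolution $\alpha:W\to X$, $\beta:W\to Y'$, the divisor
\[
E_t=\alpha^*(D+tG)-\beta^*(D+tG)_{Y'}
\]
satisfies $\alpha_*E_t\geq0$. As $-E_t$ is $\alpha$-nef, the negativity lemma gives $E_t\geq0$. This proves the claim.

In particular, $D+tG$ is pseudo-effective over $U$ for $0\leq t\ll 1$. It lies in $\mcP$ because $\Adj(X/U)$ is open, and $\nu_\Gamma(D+tG)=e_\Gamma(D+tG,Y')$ is affine in $t$ for every $\Gamma$ over $X$.
\end{proof}

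\begin{theorem}\label{thm:finite}
Let $\mcC\subseteq\Adj(X/U)$ be compact. Then only finitely many maps occur as an ample model or as a weak model of a divisor in $\mcC$.
\end{theorem}

\begin{proof}
Suppose that $D_1,D_2,\ldots\in\mcC$ have pairwise distinct ample models. They lie in the compact set $\mcC\cap\Eff(X/U)$, so we may assume that their classes converge in $\mcP$. By Proposition \ref{pro:segment} and Lemma \ref{lem:simplex}, two of them, say $D_1$ and $D_2$, lie in the relative interior of a flat simplex. Let $G_0,\ldots,G_r$ represent its vertices.

Let $\alpha:W\to X$ be a common resolution of weak models of $D_1$, $D_2$ and all the $G_i$. For each of these divisors $D$, put
\[
P(D)=\alpha^*D-\sum_{\Gamma\subseteq W}\nu_\Gamma(D)\Gamma.
\]
This is the pullback of the transform of $D$ on its weak model. So it is semi-ample over $U$, and it defines the contraction from $W$ to the ample model of $D$. By flatness, each of $P(D_1)$ and $P(D_2)$ is numerically equivalent over $U$ to a combination of $P(G_0),\ldots,P(G_r)$ with strictly positive coefficients. Hence for a curve $C\subseteq W$ contracted over $U$,
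\[
P(D_1)\cdot C=0\iff P(G_i)\cdot C=0\text{ for all } i\iff P(D_2)\cdot C=0.
\]
By rigidity, $D_1$ and $D_2$ have the same ample model, a contradiction.

Now fix a compact neighborhood $\mcC'\subseteq\Adj(X/U)$ of $\mcC$. Let $\phi:X\rtmap Y$ be a weak model of some $D\in\mcC$, with a common resolution $\alpha,\beta$. Take an ample divisor $L$ on $Y$ and put $M=\alpha_*\beta^*L$. Then $M_Y=L$, and $\alpha^*M\geq\beta^*L$ by the negativity lemma. So for $t>0$ the map $\phi$ is a weak model of $D+tM$, and $(D+tM)_Y$ is ample over $U$. By Lemma \ref{lem:zariski}(3), $\phi$ is the ample model of $D+tM$. This divisor lies in $\mcC'$ for small $t$, so the first part of the proof, applied to $\mcC'$, leaves only finitely many possibilities for $\phi$.
\end{proof}

We now drop the assumption that $X$ is $\mbQ$-factorial and return to the setting of Theorem \ref{thm:main}. The following standard perturbation is needed for only one boundary at a time.

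\begin{lemma}\label{lem:perturb}
For every $\Delta\in\mcL_A(V)$ there is a KLT pair $(X,\Delta')$ with $\Delta'\sim_{\mbR,U}\Delta$ and $\Delta'\geq\frac12A$.
\end{lemma}

\begin{proof}
The divisor $\Delta-\Delta_0$ is $\mbR$-Cartier, so $cA+\Delta-\Delta_0$ is ample over $U$ for some $c>0$. Up to $\sim_{\mbR,U}$ it is a positive combination of very ample divisors. So there is an $\mbR$-Cartier divisor $0\leq G\sim_{\mbR,U}cA+\Delta-\Delta_0$ whose support contains none of the finitely many LC centers of $(X,\Delta)$. Put
\[
\Delta'=(1-t)\Delta+t(\Delta_0+G-cA)\sim_{\mbR,U}\Delta.
\]
Since $\Delta\geq A$, we have $\Delta'\geq\frac12A$ for $0<t\ll1$. The KLT condition can be tested on finitely many divisors $\Gamma$ on a fixed log resolution. If the log discrepancy of $\Gamma$ for $(X,\Delta)$ is positive, it stays positive for small $t$. If it is zero, then $\mult_\Gamma G=0$, so its log discrepancy for $(X,\Delta')$ is at least $t$ times that for $(X,\Delta_0)$, which is positive.
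\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Applying Theorem \ref{thm:inputs}(1) to $(X,\Delta_0)$ over $X$, we obtain a small birational morphism $\mu:X'\to X$ with $X'$ $\mbQ$-factorial. The divisors $K_X+\Delta$ and $\mu^*(K_X+\Delta)$ have the same weak models and the same ample model. Since $\mu^*A$ is big over $U$, Lemma \ref{lem:perturb} shows that the compact set
\[
\{[\mu^*(K_X+\Delta)]:\Delta\in\mcL_A(V)\}
\]
is contained in $\Adj(X'/U)$. By Lemma \ref{lem:adjoint}, every $(X,\Delta)$ with $\Delta\in\mcE_{A,\pi}(V)$ has a weak log canonical model, and each such model has a contraction to the ample model. By Theorem \ref{thm:finite}, only finitely many weak log canonical models $\phi_i$ and ample models $\psi_j$ occur. As ample models are unique, this proves (2). It also proves (1), once we know that the $\mcW_i$ are rational polytopes.

Fix $i$, write $Y=Y_i$, and choose a common resolution $\alpha,\beta$ of $X$ and $Y$. Let $\mcQ$ be the set of $\Delta\in\mcL_A(V)$ such that $K_Y+\Delta_Y$ is $\mbR$-Cartier and
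\[
\alpha^*(K_X+\Delta)\geq\beta^*(K_Y+\Delta_Y).
\]
These are finitely many rational affine equations and inequalities, so $\mcQ$ is a rational polytope. The set $\mcW_i$ consists of those $\Delta\in\mcQ$ for which $K_Y+\Delta_Y$ is nef over $U$. It is compact and convex, so it is the convex hull of its extreme points.

Let $\Delta$ be an extreme point of $\mcW_i$. Let $\mcF$ be the face of $\mcQ$ containing $\Delta$ in its relative interior, and let $f:Y\to Z$ be the contraction to the ample model of $K_X+\Delta$. Inside the affine hull of $\mcF$, consider
\[
\Lambda=\{\Theta\in\aff(\mcF): [K_Y+\Theta_Y]\in f^*N^1(Z/U)\}.
\]
This is a rational affine subspace containing $\Delta$. The class $[K_Y+\Delta_Y]$ is the pullback of a class ample over $U$, and ampleness is an open condition in $N^1(Z/U)$. So a neighborhood of $\Delta$ in $\Lambda$ is contained in $\mcW_i$. As $\Delta$ is extreme, $\Lambda=\{\Delta\}$. Thus $\Delta$ is rational and is determined by $(\mcF,f)$. There are finitely many such pairs, because $f\circ\phi_i$ is one of the $\psi_j$. Hence $\mcW_i$ is a rational polytope, and (1) is proved.

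For a curve $C\subseteq Y$ contracted over $U$, the affine function $\Delta\mapsto(K_Y+\Delta_Y)\cdot C$ is non-negative on $\mcW_i$. On the relative interior of a face of $\mcW_i$ it is therefore either identically zero or everywhere positive. By rigidity, the contraction $f$ is constant there, so the relative interior of each face lies in a single $\mcA_j$. Taking the face to be $\mcW_i$ itself gives (3). It also follows that each $\mcA_j$ is a union of relative interiors of faces of $\mcW_1,\ldots,\mcW_m$, so $\overline{\mcA_j}$ is the union of those faces. Finally, $\mcE_{A,\pi}(V)$ is convex, so by (1) it is the convex hull of the vertices of the $\mcW_i$. This proves (4).
\end{proof}

\end{document}
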